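\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ub}{\underline{b}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of convergence to the canonical equation of adaptive dynamics under small and frequent mutations}\\[3mm]
Claude. Autonomous unpublished manuscript\\[2mm]
\rule{10cm}{.5pt}
\end{center}

\noindent\textbf{Abstract.} This article concerns a population of $K$ asexual individuals whose traits evolve by frequency-dependent resampling and by frequent mutations of size $\sigma_K$. \textsc{Champagnat} and \textsc{Hass} proved that, if $\sigma_K\ll K^{-2-\varepsilon}$ and $\sigma_K$ is not too small, the population stays concentrated and its mean trait converges to the solution of the canonical equation of adaptive dynamics. We give an elementary proof of their theorem, based on two explicit test functions. The first, the mean trait plus a multiple of the variance, replaces the averaging argument. The second, a product of two exponential moments, controls the diameter of the population. The proof gives a rate of convergence and needs no lower bound on $\sigma_K$. For initial populations of diameter $o(1/K)$, it applies as soon as $\sigma_K\ll K^{-3/2}/\log K$.

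\begin{center}\rule{10cm}{.5pt}\end{center}

\section{Introduction}

In this article we consider an individual-based model (IBM) of \textsc{Moran} type, in which a real phenotypic trait is inherited clonally, modified by mutation and selected through competition. The question is whether the dominant trait follows, over long times, the \emph{canonical equation of adaptive dynamics} (CEAD). This ordinary differential equation, proposed by \textsc{Dieckmann} and \textsc{Law} \cite{DL}, moves the trait up the fitness gradient at a speed set by the supply of mutations.

There are two classical routes from an IBM to such an equation. The \emph{deterministic} one starts from an infinite population and leads to a constrained \textsc{Hamilton-Jacobi} equation \cite{DJMP}. The \emph{stochastic} one assumes that mutations are rare, so that mutants invade one at a time; the limits are taken successively in \cite{C,CM} and simultaneously in \cite{BBC}. \textsc{Champagnat} and \textsc{Hass} \cite{CH} obtained the CEAD with \emph{frequent} mutations. Their paper is the closest to this one, and it contains the only earlier proof of that result that we know.

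They treat the population as a slow-fast system and adapt the averaging method of \textsc{Kurtz} \cite{Kurtz}. The slow component is the mean trait. The fast component is the centered and dilated trait distribution, whose limit is identified through duality and ergodicity results for the centered \textsc{Fleming-Viot} process \cite{CH2}. To keep the population concentrated, they combine sixth moment estimates with a coupling to a biased random walk.

We use instead the \emph{perturbed test function} method of \textsc{Papanicolaou}, \textsc{Stroock} and \textsc{Varadhan} \cite{PSV}. It is considered in the introduction of \cite{CH} and set aside, in part because a suitable corrector appears hard to find. Our observation is that a multiple of the trait variance is a corrector, so that the law of the fast component is never needed. Concentration is then proved separately, by one \textsc{Lyapunov} inequality. The only tools are the martingales of a jump process and the inequalities of \textsc{Doob} and \textsc{Gronwall}.

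Both test functions have antecedents. The corrector is a form of \textsc{Robertson}'s rule \cite{R}, by which the total response to weak selection is the initial response multiplied by the lifetime of the variance; see \cite{Hill} for the response due to new mutations. Approximate equations for the mean and the variance in finite populations are used in \cite{WI,DO}, and versions of our Lemma~\ref{lem:exp} appear in \cite[Section 3]{CH}. Our \textsc{Lyapunov} function is the exponential moment of the difference between two sampled traits. The study of such differences in neutral models goes back to \textsc{Moran} \cite{Moran} and \textsc{Kingman} \cite{Kingman}, and the passage from a \textsc{Lyapunov} inequality to an exit probability is standard \cite{Kushner}.

Section~\ref{sec:model} presents the model, the result and the idea of the proof. Section~\ref{sec:gen} contains the generator computations and Section~\ref{sec:mom} the moment estimates. The proof is completed in Section~\ref{sec:end}.

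\section{The individual-based model}\label{sec:model}

\subsection{Parameters and assumptions}

The model is that of \cite{CH}. The traits of the $K$ individuals form a \textsc{Markov} jump process $X_t=(x_1(t),\dots,x_K(t))$ in $\R^K$, with two kinds of transitions.
\begin{itemize}
\item \emph{Resampling}: for each ordered pair $(i,j)$, at rate $b(x_i,x_j)/K$, the trait $x_i$ is replaced by $x_j$.
\item \emph{Mutation}: for each $i$, at rate $\theta(x_i)$, the trait $x_i$ is replaced by $x_i+\sigma_Kh$, where $h$ has law $m(x_i,\dd h)$ and $\sigma_K>0$.
\end{itemize}
We write $\nu^K_t:=\frac1K\sum_i\delta_{x_i(t)}$ and $\langle f,\nu\rangle:=\int f\,\dd\nu$, and we set
\[
\Fit(y,x):=b(x,y)-b(y,x),\qquad \beta(x):=\frac{\theta(x)}{b(x,x)},\qquad m_2(x):=\int h^2\,m(x,\dd h).
\]

\noindent\textbf{Assumptions.} The following conditions, called \textbf{(A)}, are implied by those of \cite{CH}.

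\smallskip
\textbf{(A1)} The function $b$ is of class $\mathcal C^2$ with bounded first and second derivatives, and $0<\ub\leqslant b\leqslant\overline b<\infty$. The function $\theta$ is \textsc{Lipschitz}, and $0\leqslant\theta\leqslant\overline\theta$ for some $\overline\theta\in(0,\infty)$.

\smallskip
\textbf{(A2)} For some $A_m\in(0,\infty)$, every law $m(x,\cdot)$ is centered and supported in $[-A_m,A_m]$. The function $m_2$ is \textsc{Lipschitz}.

\smallskip
Under \textbf{(A)}, the three functions
\[
\gamma(x):=\partial_1\Fit(x,x),\qquad g(x):=\frac{\gamma(x)}{2b(x,x)},\qquad G(x):=g(x)\theta(x)m_2(x)
\]
are bounded and \textsc{Lipschitz}. Hence, for each $x_0\in\R$, the CEAD
\begin{equation}\label{eq:cead}
\dot\zeta_t=G(\zeta_t)=\partial_1\Fit(\zeta_t,\zeta_t)\,\frac{\beta(\zeta_t)m_2(\zeta_t)}{2},\qquad \zeta_0=x_0,
\end{equation}
has a unique solution on $\R_+$.

\subsection{Main result}

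Let $Z^K_t:=\langle\id,\nu^K_{t/K\sigma_K^2}\rangle$ be the mean trait on the evolutionary time scale.

\begin{Thm}\label{thm}
Assume \textup{\textbf{(A)}}. Suppose that, almost surely, $\langle\id,\nu_0^K\rangle=x_0$ and $\Diam(\Supp\nu_0^K)\leqslant r_K$, where $r_K$ is deterministic, and that
\begin{equation}\label{eq:hyp}
Kr_K\longrightarrow0,\qquad \sigma_KK^{3/2}\log K\longrightarrow0 .
\end{equation}
Then $\eta_K:=Kr_K+\sigma_KK^{3/2}\log(1/\sigma_K)$ tends to $0$, and for every $T>0$ there is a constant $C_T$ such that, for $K$ large enough,
\begin{gather}
\E\Big(1\wedge\sup_{t\leqslant T}\big|Z^K_t-\zeta_t\big|\Big)\leqslant C_T\big(\eta_K+K^{-1/2}\big),\label{eq:main1}\\
\P\Big(\sup_{t\leqslant T}\Diam\big(\Supp\nu^K_{t/K\sigma_K^2}\big)>\frac{C_T\,\eta_K}{K}\Big)\leqslant C_T\,\sigma_K.\label{eq:main2}
\end{gather}
\end{Thm}

The next statement contains \cite[Theorem 2.1]{CH}. That theorem has the same conclusions, and it assumes in addition bounds on the fourth and sixth initial moments and $K^{-C\log K}\ll\sigma_K\ll K^{-2-\varepsilon}$ for some $\varepsilon>0$ and all $C>0$.

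\begin{Cor}\label{cor}
Assume \textup{\textbf{(A)}}, $\langle\id,\nu_0^K\rangle=x_0$, $\langle(\id-x_0)^2,\nu_0^K\rangle\leqslant C_2^\star K\sigma_K^2$ and $\sigma_K\ll K^{-2}$. Then $Z^K$ converges in law to $\zeta$ in the \textsc{Skorohod} space $\mathbb D(\R_+,\R)$ and, for every $T>0$,
\[
\lim_{K\to\infty}\P\Big(\sup_{t\leqslant T}\Diam\big(\Supp\nu^K_{t/K\sigma_K^2}\big)\leqslant\frac1K\Big)=1 .
\]
\end{Cor}

\begin{proof}
Each initial trait satisfies $(x_i(0)-x_0)^2\leqslant K\langle(\id-x_0)^2,\nu_0^K\rangle\leqslant C_2^\star K^2\sigma_K^2$. So \eqref{eq:hyp} holds with $r_K=2\sqrt{C_2^\star}\,K\sigma_K$. By \eqref{eq:main1}, $Z^K\to\zeta$ locally uniformly in probability, hence in law in $\mathbb D(\R_+,\R)$. The last claim follows from \eqref{eq:main2}, since $\eta_K\to0$.
\end{proof}

\begin{Rem}
\begin{itemize}
\item[\rm(i)] It is conjectured in \textup{\cite[Remark 2.2]{CH}} that $\sigma_K\ll K^{-3/2-\varepsilon}$ is enough. Theorem~\ref{thm} proves this for initial populations of diameter $o(1/K)$.
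\item[\rm(ii)] The initial condition of \textup{\cite{CH}} is $\langle(\id-x_0)^{2\ell},\nu_0^K\rangle=O(K^\ell\sigma_K^{2\ell})$ for $\ell=1,2,3$. It allows $r_K=O(K^{2/3}\sigma_K)$, so Theorem~\ref{thm} then applies whenever $\sigma_K\ll K^{-5/3}$. For $\sigma_K\gg K^{-5/3}$ it no longer guarantees a diameter at most $1/K$, even at time $0$: place two individuals at $x_0\pm K^{2/3}\sigma_K$ and the others at $x_0$.
\item[\rm(iii)] The argument does not identify the limiting occupation measure of the fast component, which \textup{\cite{CH}} obtains as an intermediate step.
\end{itemize}
\end{Rem}

\subsection{Sketch and outline of the proof}

From now on we write $\sigma=\sigma_K$. To a configuration $\bx\in\R^K$ we associate its empirical measure $\nu$ and
\[
z:=\frac1K\sum_ix_i,\qquad y_i:=x_i-z,\qquad V:=\frac1K\sum_iy_i^2,\qquad D:=\max_ix_i-\min_ix_i .
\]
Note that $|y_i|\leqslant D$ and $V\leqslant D^2$. While $KD$ is small, the generator $L$ of $X$ satisfies
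\[
Lz\approx\gamma(z)V,\qquad LV\approx-\frac{2b(z,z)}{K}V+\sigma^2\theta(z)m_2(z).
\]
The terms in $V$ cancel in the \emph{corrected mean trait}
\[
F:=z+Kg(z)V .
\]
Thus $LF\approx K\sigma^2G(z)$ and $F\approx z$, which is the CEAD (Proposition~\ref{prop:F}).

To show that $KD$ does stay small, we use
\[
\Phi:=\frac1{K^2}\sum_{i,j}e^{\alpha(x_i-x_j)},
\]
with $1/\alpha$ of order $\sigma\sqrt K$. Resampling decreases $\Phi$ at a relative rate of order $1/K$, whereas mutation and selection increase it at relative rates $O(\alpha^2\sigma^2)$ and $O(D)$. So $\E(\Phi)$ grows at most linearly in time (Lemma~\ref{lem:Phi}), while a large diameter would make $\Phi$ exponentially large (Proposition~\ref{prop:tau}).

\section{Infinitesimal generator approximation}\label{sec:gen}

\subsection{Generator and martingales}

We fix $T>0$ and work under the hypotheses of Theorem~\ref{thm}. The constants $C$, and those implicit in $O(\cdot)$, depend only on $b,\theta,m$; the constants $C_T$ may also depend on $T$. Define
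\[
\alpha:=\frac{1}{A_m\sigma}\sqrt{\frac{\ub}{2\overline\theta K}},\qquad d:=r_K+\frac3\alpha\log\frac1\sigma,\qquad \tau:=\inf\{t\geqslant0: D(X_t)>d\},\qquad t_K:=\frac{T}{K\sigma^2}.
\]
With $w:=\sigma K^{3/2}$ we have $\eta_K=Kr_K+w\log(1/w)+\frac32w\log K$, so $\eta_K\to0$ by \eqref{eq:hyp}. Therefore $Kd\leqslant C\eta_K\to0$, and also $d/\sigma\to\infty$. Let $\Lambda:=\sup|\partial_1\Fit|$. We always take $K$ so large that
\begin{equation}\label{eq:large}
A_m\sigma\leqslant d\leqslant\frac1K,\qquad \Lambda d\leqslant\frac{\ub}{2K},\qquad \alpha\sigma A_m\leqslant1,\qquad K\sigma\leqslant1 .
\end{equation}

Every transition adds some amount $u$ to one coordinate $x_i$. If $D\leqslant d$, then $|u|\leqslant d$ by \eqref{eq:large}. We denote by $\Delta\phi$ the resulting increment of a function $\phi$ of $\bx$. For a quantity $\psi(i,u)$, we denote by $Q[\psi]=Q_{\rm res}[\psi]+Q_{\rm mut}[\psi]$ its sum over all transitions from $\bx$, weighted by their rates:
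\[
Q_{\rm res}[\psi]:=\frac1K\sum_{i,j}b(x_i,x_j)\,\psi(i,x_j-x_i),\qquad
Q_{\rm mut}[\psi]:=\sum_i\theta(x_i)\int\psi(i,\sigma h)\,m(x_i,\dd h).
\]
Thus $L\phi=Q[\Delta\phi]$, and the total jump rate is at most $Q[1]\leqslant CK$. If the increments of $\phi$ from $\{D\leqslant d\}$ are bounded, then
\begin{equation}\label{eq:mart}
M^\phi_t:=\phi(X_{t\wedge\tau})-\phi(X_0)-\int_0^{t\wedge\tau}L\phi(X_s)\,\dd s
\end{equation}
is a compensated sum of bounded jumps occurring at bounded rate. It is therefore a square integrable martingale, with bracket $\int_0^{t\wedge\tau}Q[(\Delta\phi)^2](X_s)\,\dd s$. This applies to $V$ and $\Phi$, which are bounded on $\{D\leqslant2d\}$, and to $F$ by \eqref{eq:jumpF} below.

Finally, for any function $f$, exchanging $i$ and $j$ in the terms containing $f(x_i)$ gives
\begin{equation}\label{eq:repl}
Q_{\rm res}\big[\Delta\langle f,\nu\rangle\big]=\frac1{K^2}\sum_{i,j}b(x_i,x_j)\big(f(x_j)-f(x_i)\big)=\frac1{K^2}\sum_{i,j}\Fit(x_j,x_i)f(x_j).
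\end{equation}
Since $\Fit$ vanishes on the diagonal, $|\Fit(x_j,x_i)|\leqslant\Lambda D$. Hence
\begin{equation}\label{eq:sel}
\big|Q_{\rm res}\big[\Delta\langle f,\nu\rangle\big]\big|\leqslant\Lambda D\,\langle f,\nu\rangle\qquad\text{for all } f\geqslant0 .
\end{equation}

\subsection{Asymptotic expansions}

\begin{Lem}\label{lem:exp}
On $\{D\leqslant d\}$ we have $Q[u^2]\leqslant CK(V+\sigma^2)$ and
\begin{align}
Lz&=\gamma(z)V+O(dV),\label{eq:Lz}\\
LV&=-\frac{2b(z,z)}{K}V+\sigma^2\theta(z)m_2(z)+O\Big(dV+\frac{\sigma^2}{K}\Big).\label{eq:LV}
\end{align}
\end{Lem}

\begin{proof}
\textit{Step 1. Size of the jumps.} The functions $b$ and $\theta m_2$ are \textsc{Lipschitz}, and $\sum_{i,j}(x_j-x_i)^2=2K^2V$. Therefore
\begin{equation}\label{eq:u2}
Q_{\rm res}[u^2]=2K\big(b(z,z)+O(d)\big)V,\qquad Q_{\rm mut}[u^2]=K\sigma^2\big(\theta(z)m_2(z)+O(d)\big),
\end{equation}
which gives the first claim.

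\textit{Step 2. The mean.} Mutations are centered, so they do not contribute to $Lz$. As $\Fit$ is antisymmetric, \textsc{Taylor}'s formula at $(z,z)$ reads
\[
\Fit(x_j,x_i)=\gamma(z)(y_j-y_i)+O(y_i^2+y_j^2).
\]
Insert this in \eqref{eq:repl} with $f=\id-z$, where $z$ is frozen at its value before the jump. Since $\sum_iy_i=0$ and $|y_j|\leqslant d$, we obtain \eqref{eq:Lz}.

\textit{Step 3. The variance.} Let $f=(\id-z)^2$, with $z$ frozen again. Since $\Delta z=u/K$,
\begin{equation}\label{eq:DV}
\Delta V=\Delta\langle f,\nu\rangle-\frac{u^2}{K^2}=\frac{2y_iu}{K}+\Big(\frac1K-\frac1{K^2}\Big)u^2 .
\end{equation}
The first expression and \eqref{eq:sel} give $Q_{\rm res}[\Delta V]=O(dV)-K^{-2}Q_{\rm res}[u^2]$. The second one gives $Q_{\rm mut}[\Delta V]=(K^{-1}-K^{-2})Q_{\rm mut}[u^2]$, because mutations are centered. Now \eqref{eq:LV} follows from \eqref{eq:u2} and $d\leqslant1/K$.
\end{proof}

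\begin{Prop}\label{prop:F}
On $\{D\leqslant d\}$,
\[
LF=K\sigma^2G(z)+O(KdV+\sigma^2),\qquad Q[(\Delta F)^2]\leqslant\frac CK\,(V+\sigma^2).
\]
\end{Prop}

\begin{proof}
We have
\[
\Delta F=\Delta z+Kg(z)\Delta V+\rho,\qquad\text{where}\quad \rho:=K\big(g(z+u/K)-g(z)\big)(V+\Delta V).
\]
By \eqref{eq:DV}, $K|\Delta V|\leqslant3d|u|$. Since $g$ is \textsc{Lipschitz}, it follows that $|\rho|\leqslant C(|u|V+du^2/K)$. The bounds $|u|\leqslant d$, $Q[1]\leqslant CK$ and $Q[u^2]\leqslant CK(V+\sigma^2)$ then give $Q[|\rho|]\leqslant C(KdV+\sigma^2)$. As $\gamma(z)=2b(z,z)g(z)$, Lemma~\ref{lem:exp} yields
\[
Lz+Kg(z)LV=K\sigma^2G(z)+O(KdV+\sigma^2),
\]
and the first claim follows. The same pointwise bounds, with $V\leqslant d^2$ and $d\leqslant1/K$, show that
\begin{equation}\label{eq:jumpF}
|\Delta F|\leqslant C\,|u|\,\big(K^{-1}+d+d^2\big)\leqslant C\,|u|/K .
\end{equation}
Hence $Q[(\Delta F)^2]\leqslant CK^{-2}Q[u^2]$, which gives the second claim.
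\end{proof}

\section{Moment estimates}\label{sec:mom}

\subsection{Exponential moment and support concentration}

\begin{Lem}\label{lem:Phi}
On $\{D\leqslant d\}$ we have $L\Phi\leqslant2\ub/K$.
\end{Lem}

\begin{proof}
Write $\Phi=S_+S_-$ with $S_\pm:=\frac1K\sum_ie^{\pm\alpha x_i}$, so that
\[
L\Phi=S_-\,LS_++S_+\,LS_-+Q[\Delta S_+\Delta S_-].
\]

\textit{Step 1. Each factor grows slowly.} By \eqref{eq:sel} and \eqref{eq:large}, $Q_{\rm res}[\Delta S_\pm]\leqslant\frac{\ub}{2K}S_\pm$. Since $e^v-1\leqslant v+v^2$ for $|v|\leqslant1$ and mutations are centered,
\[
Q_{\rm mut}[\Delta S_\pm]=\frac1K\sum_i\theta(x_i)e^{\pm\alpha x_i}\int\big(e^{\pm\alpha\sigma h}-1\big)\,m(x_i,\dd h)\leqslant\overline\theta(\alpha\sigma A_m)^2S_\pm=\frac{\ub}{2K}S_\pm .
\]
Hence $S_-\,LS_++S_+\,LS_-\leqslant\frac{2\ub}{K}\Phi$.

\textit{Step 2. The two factors jump in opposite directions.} For every transition,
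\[
\Delta S_+\Delta S_-=K^{-2}\big(2-e^{\alpha u}-e^{-\alpha u}\big)\leqslant0 .
\]
We therefore get an upper bound by discarding the mutations and replacing $b$ with $\ub$:
\[
Q[\Delta S_+\Delta S_-]\leqslant\frac{\ub}{K^3}\sum_{i,j}\big(2-e^{\alpha(x_j-x_i)}-e^{\alpha(x_i-x_j)}\big)=\frac{2\ub}{K}(1-\Phi).
\]
The sum of the two bounds is $2\ub/K$.
\end{proof}

\begin{Prop}\label{prop:tau}
We have $\P(\tau\leqslant t_K)\leqslant(1+2\ub T)\,\sigma$.
\end{Prop}

\begin{proof}
The largest term in the sum defining $\Phi$ is $e^{\alpha D}$, so $K^{-2}e^{\alpha D}\leqslant\Phi\leqslant e^{\alpha D}$. The paths of $X$ are right-continuous and piecewise constant, so $D(X_\tau)>d$ on $\{\tau<\infty\}$. By \eqref{eq:mart} and Lemma~\ref{lem:Phi},
\[
K^{-2}e^{\alpha d}\,\P(\tau\leqslant t_K)\leqslant\E\big(\Phi(X_{t_K\wedge\tau})\big)\leqslant e^{\alpha r_K}+\frac{2\ub T}{K^2\sigma^2}.
\]
Since $e^{\alpha d}=e^{\alpha r_K}\sigma^{-3}$, this gives $\P(\tau\leqslant t_K)\leqslant K^2\sigma^3+2\ub T\sigma$. We conclude with $K\sigma\leqslant1$.
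\end{proof}

\subsection{Time integral of the variance}

\begin{Lem}\label{lem:V}
For $K$ large enough, $\displaystyle\E\Big(\int_0^{t_K\wedge\tau}V(X_s)\,\dd s\Big)\leqslant C_T$.
\end{Lem}

\begin{proof}
Since $Kd\to0$, \eqref{eq:LV} gives $LV\leqslant-\ub V/K+C\sigma^2$ on $\{D\leqslant d\}$ for $K$ large enough. Take expectations in \eqref{eq:mart} with $\phi=V\geqslant0$:
\[
\frac{\ub}{K}\,\E\Big(\int_0^{t_K\wedge\tau}V(X_s)\,\dd s\Big)\leqslant\E\big(V(X_0)\big)+C\sigma^2t_K\leqslant\frac1{K^2}+\frac{CT}{K}.\qedhere
\]
\end{proof}

\section{End of the proof of Theorem \ref{thm}}\label{sec:end}

Since $d\leqslant C\eta_K/K$, the bound \eqref{eq:main2} follows from Proposition~\ref{prop:tau}. It remains to prove \eqref{eq:main1}.

On the event $\{\tau>t_K\}$, we have $|F-z|\leqslant CKd^2$ along the path up to time $t_K$. Apply \eqref{eq:mart} to $F$ at time $t/K\sigma^2$ and use Proposition~\ref{prop:F}. On this event we obtain, for all $t\leqslant T$,
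\[
\Big|Z^K_t-x_0-\int_0^tG(Z^K_s)\,\dd s\Big|\leqslant R,
\]
where
\[
R:=CKd^2+C\int_0^{t_K\wedge\tau}\big(Kd\,V(X_s)+\sigma^2\big)\,\dd s+\sup_{s\leqslant t_K}|M^F_s| .
\]
Recall that $\sigma^2t_K=T/K$. By \textsc{Doob}'s inequality, Proposition~\ref{prop:F} and Lemma~\ref{lem:V},
\[
\E\Big(\sup_{s\leqslant t_K}|M^F_s|^2\Big)\leqslant\frac CK\,\E\Big(\int_0^{t_K\wedge\tau}\big(V(X_s)+\sigma^2\big)\,\dd s\Big)\leqslant\frac{C_T}{K}.
\]
Using Lemma~\ref{lem:V} once more, we get $\E(R)\leqslant C_T(Kd+K^{-1/2})$. Since $\zeta$ solves \eqref{eq:cead} and $G$ is \textsc{Lipschitz}, \textsc{Gronwall}'s lemma gives $\sup_{t\leqslant T}|Z^K_t-\zeta_t|\leqslant e^{CT}R$ on $\{\tau>t_K\}$. Therefore
\[
\E\Big(1\wedge\sup_{t\leqslant T}|Z^K_t-\zeta_t|\Big)\leqslant\P(\tau\leqslant t_K)+e^{CT}\,\E(R)\leqslant C_T\big(\sigma+Kd+K^{-1/2}\big).
\]
As $\sigma\leqslant1/K$ and $Kd\leqslant C\eta_K$, this is \eqref{eq:main1}. \qed

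\end{document}
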